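\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\Ell{\mathcal{E}}
\def\one{\mathbf{1}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Neumann-Poincar\'e operators on $W^{1,p}$ trace spaces of extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Neumann-Poincar\'e operators of two-sided Sobolev extension domains in $\R^n$, $n\ge2$, on the trace spaces of $W^{1,p}$. For every $1<p<\infty$ the spectral radius is at most $\frac{p^2}{4(p-1)}-\frac12$. For every $p\neq2$ and every $n$ this bound is optimal, already among quasiconformal images of a ball. On each individual domain, the invertibility and contraction properties known for $p=2$ persist for $|1-\frac2p|\le\frac1{3N}$, where $N$ bounds the norms of the two Hilbert space extension operators.
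\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Neumann-Poincar\'e operator; layer potentials; extension domains; spectral radius; quasiballs; laminates.

\noindent\textbf{2020 MSC:} 31B10; 35J25; 46E35; 47A10; 30C65.

\tableofcontents

\section{Introduction}

This article carries the spectral theory of Neumann-Poincar\'e operators on two-sided extension domains from the energy space to the trace spaces of $W^{1,p}$. It gives the optimal bound for the spectral radius for all $p\ne2$ and in all dimensions $n\geq2$. The boundaries may be fractal, and no measure on them is used.

On the energy space of a connected Lipschitz boundary the spectrum is real and, modulo constants, stays away from $\pm\frac12$. This goes back to Poincar\'e's variational principle, see \cite{KPS,SW}. Invertibility on Besov spaces of Lipschitz boundaries was established in \cite{FMM}. On the boundary space $L^2$, which belongs to a different scale, Kenig's spectral radius conjecture was recently disproved \cite{CS}.

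Claret, Hinz, Rozanova-Pierrat and Teplyaev \cite{CHRT} constructed Neumann-Poincar\'e operators $\K$, for $1-\Delta$ and for $-\Delta$, on arbitrary two-sided $H^1$- respectively $\dot H^1$-admissible domains. They proved that $\pm\frac12I+\K$ are contractive isomorphisms of the Hilbert trace space, and that the spectrum of $\K$ lies in the lens $\{|\lambda-\frac12|<1\}\cap\{|\lambda+\frac12|<1\}$, see \cite[Theorems 6.10 and 6.12--6.14]{CHRT}.

We work on the same domains, but on the trace spaces $\B_p$ of $W^{1,p}$. Throughout, $1<p<\infty$ and
\[
p'=\frac p{p-1},\qquad p^*=\max\{p,p'\},\qquad a_p=\frac{pp'}4-\frac12=\frac14\Big(p^*-1+\frac1{p^*-1}\Big).
\]
Theorem \ref{T:ellipse} places the spectrum of $\K$ on $\B_p$ in the ellipse with foci $\pm\frac12$ and vertices $\pm a_p$. Theorem \ref{T:sharp} shows that every real $\lambda$ with $\frac12<|\lambda|<a_p$, and also an explicit open set of non-real $\lambda$, occurs in the spectrum for some quasiball. For the spectral radius this gives
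\[
\sup_\Omega\, r(\K;\B_p)=a_p,\qquad p\neq2,\quad n\geq2 .
\]
In particular, $p=2$ is the only exponent for which the lens enclosure and the convergence of the Neumann series hold on all two-sided admissible domains. On each fixed domain, however, they hold for an open interval of exponents. Theorem \ref{T:invert} provides such an interval in terms of the extension norms alone. We do not determine the non-real part of the union of all spectra exactly, see Remark \ref{R:open}.

Several ingredients come from earlier work. Representations of $\K$ by projections of gradient fields appear, for $p=2$, in \cite{KPS,PP,Jung}. The upper bound rests on the sharp $L^p$-estimate for a Beurling-Ahlfors type operator. In the plane this is Iwaniec's conjecture, proved by Agazzi et al.\ \cite{Agazzi}, who also announce higher-dimensional versions. We prove the version we need in the appendix and claim no priority for it. For real conductivities in the plane, the optimal integrability of gradients is due to \cite{Astala,LN}, and its sharpness for isotropic and two-phase media was shown with staircase laminates in \cite{Faraco,AFS,NPP}. We use such laminates too. In those papers the phases are just measurable sets, whereas here both must be extension domains, so we cannot pass to a limit of ever finer mixtures. Instead we prove a concentration inequality for one fixed pattern and repeat that pattern by means of a quasiconformal map. Theorem \ref{T:invert} is a quantitative statement in the spirit of \cite{Meyers,Shneiberg}.

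Section \ref{S:trace} introduces the spaces and operators. Section \ref{S:ellipse} contains the spectral bound, Section \ref{S:invert} the results on invertibility, and Section \ref{S:sharp} the proof of optimality. Appendix \ref{S:app} supplies the singular integral estimate.

\section{Trace spaces and layer potentials for admissible domains}\label{S:trace}

\subsection{Admissible domains and traces}

Let $n\ge2$, $\Omega^+=\Omega$ and $\Omega^-=\R^n\setminus\overline\Omega$. As in \cite{CHRT}, $\Omega$ is \emph{two-sided $H^1$-admissible} if $\Omega^\pm$ are connected $H^1$-extension domains with a common boundary of Lebesgue measure zero. It is \emph{two-sided $\dot H^1$-admissible} if it is bounded and the same holds with $\dot H^1$ in place of $H^1$. We treat both cases at once by writing
\[
Du=(\nabla u,u)\quad\text{in the $H^1$-case},\qquad Du=\nabla u\quad\text{in the $\dot H^1$-case},
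\]
and we call $\Omega$ \emph{admissible} if it is two-sided admissible in the sense under consideration. Functions are complex valued unless stated otherwise, and $F\cdot H=\sum_iF_iH_i$ is bilinear.

Let $G_p$ be the closure of $DC_c^\infty(\R^n)$ in $L^p$. It is a copy of $W^{1,p}(\R^n)$, respectively of $\dot W^{1,p}(\R^n)$ modulo constants. The orthogonal projection $\Pi$ of $L^2$ onto $G_2$ is the Fourier multiplier with symbol $\zeta\zeta^*/|\zeta|^2$, where $\zeta=(i\xi,1)$, respectively $\zeta=i\xi$. It is real and symmetric, and by Mikhlin's theorem it is a bounded projection of $L^p$ onto $G_p$. Hence $G_p\cap L^q\subset G_q$, and $G_{p'}$ is the dual of $G_p$ under the pairing $\int F\cdot H$. We set
\[
Z_p^\pm=\{F\in G_p\ |\ F=0\text{ a.e. on }\Omega^\mp\},\qquad Z_p=Z_p^+\oplus Z_p^-,\qquad \B_p=G_p/Z_p .
\]
The subspace $Z_p=\{F\in G_p\ |\ \one_\Omega F\in G_p\}$ is closed, so the \emph{trace space} $\B_p$ is a Banach space. We write $[F]$ for the class of $F$.

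\begin{remark}
For $p=2$, a field $Du$ lies in $Z_2$ exactly if the trace of $u$ is zero, respectively constant, see \cite[Section 2]{CHRT}. Thus $\B_2$ is the complexification of the space $\B(\partial\Omega)$, respectively $\dot\B(\partial\Omega)$, used there. For a bounded Lipschitz domain, $\B_p$ is the Besov space $B^{1-1/p}_{p,p}(\partial\Omega)$, taken modulo constants in the homogeneous case.
\end{remark}

\subsection{Neumann-Poincar\'e operators}

Let $\chi=\one_{\Omega^+}-\one_{\Omega^-}$ and
\[
T:G_p\to G_p,\qquad TF=\tfrac12\Pi(\chi F)=\Pi(\one_\Omega F)-\tfrac12F .
\]
Since $T=\pm\frac12I$ on $Z_p^\pm$, the formula $\K[F]=[TF]$ defines a bounded operator on $\B_p$. We call it the \emph{Neumann-Poincar\'e operator}.

\begin{lemma}\label{L:basic}
Let $\Omega$ be admissible.
\begin{enumerate}
\item[(i)] For $p=2$, $\K$ is the Neumann-Poincar\'e operator of \cite{CHRT}.
\item[(ii)] The spectra $\spec(\K;\B_p)$, $\spec(T;G_p)$ and $\spec(T;G_{p'})$ agree outside $\{\pm\frac12\}$.
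\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=[Dw]$ and $Dv=\Pi(\one_\Omega Dw)$. The function $u=v-\one_\Omega w$ on $\R^n\setminus\partial\Omega$ has trace jump $-f$. Its piecewise derivative $(\Pi-I)(\one_\Omega Dw)$ is orthogonal to $G_2$. This says that $u$ solves the equation on both sides and that its normal derivative has no jump. So $u$ is the double layer potential of $f$. The mean of its two traces is $[Dv]-\frac12f=[TDw]$, which proves (i).

For $\lambda\ne\pm\frac12$ the operator $T-\lambda$ is bijective on $Z_p$. It is therefore bijective on $G_p$ if and only if it is so on the quotient. Finally, $T$ on $G_{p'}$ is the transpose of $T$ on $G_p$.
\end{proof}

\section{Spectral bounds for admissible domains}\label{S:ellipse}

Consider the filled ellipse
\[
\Ell_p=\big\{\lambda\in\C\ \big|\ |\lambda-\tfrac12|+|\lambda+\tfrac12|\le2a_p\big\}.
\]
For $p=2$ it reduces to the segment $[-\frac12,\frac12]$.

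\begin{theorem}\label{T:ellipse}
Let $\Omega$ be admissible and $1<p<\infty$. Then the spectra of $T$ on $G_p$ and of $\K$ on $\B_p$ lie in $\Ell_p$. In particular, $r(\K;\B_p)\le a_p$.
\end{theorem}

Let $R=2\Pi-I$, so that $R^2=I$. We use the following estimate, which is proved in Appendix~\ref{S:app}. For $n=2$ it is the result of \cite{Agazzi} mentioned in the introduction.

\begin{proposition}\label{P:R}
In the homogeneous case, $\|RY\|_p\le(p^*-1)\|Y\|_p$ for all real fields $Y\in L^p(\R^n,\R^n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:ellipse}]
Let $U=\chi R$, with inverse $U^{-1}=R\chi$. We claim that on complex $L^p$,
\begin{equation}\label{E:powers}
\|U^j\|\le2(p^*-1)^{|j|},\qquad j\in\mathbb Z .
\end{equation}
In the homogeneous case this follows from Proposition \ref{P:R} by separating real and imaginary parts. The argument applies to any measurable $\chi$ with values $\pm1$.

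In the inhomogeneous case we use transference, as in \cite{deLeeuw}. Let $\widetilde R$ be the homogeneous operator on $\R^{n+1}$, with symbol $m(\xi,\tau)$, and let $R_1$ be the multiplier on $\R^n$ with symbol $m(\xi,1)$. Then $R$ and $R_1$ are conjugate under the constant unitary matrix $\operatorname{diag}(i,\dots,i,1)$. Choose $\eta$ with $\hat\eta\in C_c^\infty(\R)$ and $\|\eta\|_p=1$. The maps
\[
\iota_\varepsilon F(x,y)=\varepsilon^{1/p}\eta(\varepsilon y)e^{iy}F(x)
\]
are isometries of $L^p(\R^n)$ into $L^p(\R^{n+1})$, and they commute with $\chi(x)$. For a Schwartz field $F$, the functions $m(\xi,1+\varepsilon\tau)\hat F(\xi)\hat\eta(\tau)$ converge in the Schwartz space as $\varepsilon\to0$. Hence $\widetilde R\iota_\varepsilon-\iota_\varepsilon R_1\to0$ strongly. By induction, $(\chi\widetilde R)^j\iota_\varepsilon-\iota_\varepsilon(\chi R_1)^j\to0$ strongly for all $j\in\mathbb Z$. So \eqref{E:powers} follows from the homogeneous case in $\R^{n+1}$.

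By \eqref{E:powers}, the spectrum of $U$ lies in the annulus $(p^*-1)^{-1}\le|z|\le p^*-1$. The operator $U+U^{-1}=\chi R+R\chi$ commutes with $R$, hence with $\Pi$. On $G_p$ it equals $(I+R)\chi=4T$. Consequently every point of $\spec(T;G_p)$ has the form $\lambda=\frac14(z+z^{-1})$ with $z$ in the annulus. For such $\lambda$,
\[
|\lambda-\tfrac12|+|\lambda+\tfrac12|=\frac{|z-1|^2+|z+1|^2}{4|z|}=\frac12\Big(|z|+\frac1{|z|}\Big)\le2a_p .
\]
Since $\pm\frac12\in\Ell_p$, the assertion on $\K$ follows from Lemma \ref{L:basic} (ii).
\end{proof}

\section{Invertibility and Neumann series}\label{S:invert}

Given an admissible domain, fix $N>\sqrt2$ such that, for both signs, every function $u$ of finite energy on $\Omega^\pm$ has an extension $v$ to $\R^n$ with $\|Dv\|_2\le N\|Du\|_{L^2(\Omega^\pm)}$. Define $\rho>0$, $g>0$ and $\delta(N)$ by
\[
\rho=\frac12-\frac1{N^2},\qquad \cosh g=\frac1{2\rho},\qquad \delta(N)=\sup_{b>0}\frac{g\tanh(b/2)}{g+b}.
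\]
Then $\tanh(g/2)=(N^2-1)^{-1/2}$, so $g>2/N$, and $g\sim2/N$ for large $N$. The choice $b=\log3$ gives $\delta(N)>(2+N\log3)^{-1}$. The choice $b=\sqrt g$, together with $\delta(N)\le g/2$, gives the asymptotics of $\delta(N)$. Thus
\[
\delta(N)>\frac1{3N},\qquad\lim_{N\to\infty}N\delta(N)=1,\qquad\lim_{N\downarrow\sqrt2}\delta(N)=1 .
\]

\begin{theorem}\label{T:invert}
Let $\Omega$ be admissible and $|1-\frac2p|<\delta(N)$. Then the following statements hold.
\begin{enumerate}
\item[(i)] There is $\gamma\in[0,g)$, depending only on $N$ and $p$, such that $\spec(\K;\B_p)$ lies in the ellipse $|\lambda-\rho|+|\lambda+\rho|\le2\rho\cosh\gamma$. In particular, $r(\K;\B_p)<\frac12$.
\item[(ii)] There are $c\in(\frac12,1)$ and an equivalent norm $\|\cdot\|_*$ on $\B_p$ with
\[
(1-c)\|f\|_*\le\|(\pm\tfrac12I+\K)f\|_*\le c\|f\|_*,\qquad f\in\B_p .
\]
The operators $\frac12I\pm\K$ are isomorphisms, and their inverses $\sum_{j\ge0}(\frac12I\mp\K)^j$ converge in operator norm.
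\item[(iii)] We have $G_p=Z_p\oplus H_p$, where $H_p$ is the annihilator of $Z_{p'}$ in $G_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
On $G_2$ the operator $T$ is self-adjoint. Let $P$ be the orthogonal projection onto $Z_2$, and let $F\perp Z_2$. Then $F$ has the least norm among the elements of $G_2$ that agree with it on $\Omega^+$, and likewise on $\Omega^-$. Hence $\|F\|_2^2\le N^2\int_{\Omega^\pm}|F|^2$ for both signs. Since $\langle TF,F\rangle=\int_{\Omega^+}|F|^2-\frac12\|F\|_2^2$, the spectrum of $T$ on $Z_2^\perp$ lies in $[-\rho,\rho]$.

Choose $b>0$ such that $\theta:=|1-\frac2p|/\tanh(b/2)$ satisfies $\gamma:=\theta(g+b)<g$. Let $q$ be the exponent with $q^*-1=e^b$ that lies on the same side of $2$ as $p$. Then $\frac1p=\frac{1-\theta}2+\frac\theta q$ and $a_q=\frac12\cosh b$. Define $\Gamma(\lambda)\ge0$ by
\[
2\rho\cosh\Gamma(\lambda)=|\lambda-\rho|+|\lambda+\rho| .
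\]
The right-hand side is nondecreasing in $\rho$. On $\Ell_q$ we therefore have $\cosh\Gamma\le a_q/\rho=\cosh b\cosh g$, and so $\Gamma<g+b$ there.

For even $j$ consider the normalized Chebyshev polynomials
\[
Q_j(\lambda)=\frac{\cosh(j\operatorname{arccosh}(\lambda/\rho))}{\cosh jg}.
\]
They satisfy $Q_j(\pm\frac12)=1$ and $\sinh j\Gamma(\lambda)\le|Q_j(\lambda)|\cosh jg\le e^{j\Gamma(\lambda)}$. The spectral theorem on $G_2$, and Theorem \ref{T:ellipse} with Cauchy's formula on the curve $\{\Gamma=g+b\}$, give
\[
\|Q_j(T)-P\|_{G_2\to G_2}\le2e^{-jg},\qquad\|Q_j(T)\|_{G_q\to G_q}\le Ce^{jb}.
\]
We apply the Riesz-Thorin theorem to $(Q_{j+2}(T)-Q_j(T))\Pi$ and sum over $j$. This shows that $Q_j(T)$ converges on $G_p$ to an operator $P_p$, with
\[
\|Q_j(T)-P_p\|_{G_p\to G_p}\le Ce^{-j(g-\gamma)}.
\]
The operator $P_p$ is the identity on $Z_p$. It agrees with $P$ on the dense subspace $G_p\cap G_2$, and $Z_2\cap L^p\subset Z_p$. Hence $P_p$ is a projection onto $Z_p$.

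On the quotient we obtain $\|Q_j(\K)\|\le Ce^{-j(g-\gamma)}$. Every $\lambda\in\spec(\K;\B_p)$ thus satisfies $\sinh j\Gamma(\lambda)\le Ce^{j\gamma}$ for all even $j$, so that $\Gamma(\lambda)\le\gamma$. Since $\rho\cosh\gamma<\frac12$, this proves (i).

For (ii), choose $r(\K;\B_p)<t<\frac12$ and put $\|f\|_*=\sum_{j\ge0}t^{-j}\|\K^jf\|_{\B_p}$. Then $\|\K f\|_*\le t\|f\|_*$, and we may take $c=\frac12+t$.

Finally, the hypothesis holds for $p'$ as well, and $P_p$ is the transpose of $P_{p'}$. Hence $\ker P_p=H_p$, which gives (iii).
\end{proof}

\begin{remark}
Statement (iii) is the well-posedness of the two-sided Dirichlet problem with data in $\B_p$. It also covers the other boundary operators of \cite{CHRT}. Indeed, the single layer potential of $\ell\in(\B_{p'})'$ is the field $F\in H_p$ representing $\ell$, and $\mathcal V\ell=[F]$. The hypersingular operator $\mathcal W$ sends $[F]$ to the functional represented by $(\frac14-T^2)F$. So $\mathcal V\mathcal W=\frac14I-\K^2$. By (ii) and (iii), both $\mathcal V:(\B_{p'})'\to\B_p$ and $\mathcal W:\B_p\to(\B_{p'})'$ are isomorphisms.
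\end{remark}

\section{Optimality on quasiballs}\label{S:sharp}

A \emph{quasiball} is the image of a ball under a quasiconformal homeomorphism of $\R^n$. Its boundary is a null set \cite{Vaisala} and is also the boundary of its exterior. A quasiball and its exterior are uniform domains \cite{MS}, hence $H^1$- and $\dot H^1$-extension domains, see \cite{Jones} and \cite[Section 2.1]{CHRT}. So quasiballs are admissible in both senses.

For $\lambda\in\C\setminus[-\frac12,\frac12]$, let $\kappa=\kappa(\lambda)$ be defined by
\[
\kappa^2=\frac{2\lambda-1}{2\lambda+1},\qquad\re\kappa>0 .
\]
The conductivity $\sigma=\kappa\one_{\Omega^+}+\kappa^{-1}\one_{\Omega^-}$ has real part bounded away from zero, and
\begin{equation}\label{E:sigma}
\Pi(\sigma F)=(\kappa-\kappa^{-1})(T-\lambda)F,\qquad F\in G_p .
\end{equation}
Let
\[
\Sigma_p=\Big\{\lambda\in\C\setminus[-\tfrac12,\tfrac12]\ \Big|\ \min\{\re\kappa,\re\kappa^{-1}\}<\big|1-\tfrac2p\big|\Big\}.
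\]
This set is open. Since $2a_p=(1+s^2)/(1-s^2)$ for $s=|1-\frac2p|$, its real points are exactly those with $\frac12<|\lambda|<a_p$.

\begin{theorem}\label{T:sharp}
Let $n\ge2$, $p\ne2$ and $\lambda\in\Sigma_p$. Then there is a quasiball $\Omega\subset\R^n$ such that $\lambda\in\spec(\K;\B_p)$, both in the $H^1$-case and in the $\dot H^1$-case.
\end{theorem}

Together with Theorem \ref{T:ellipse} and the uniform boundedness principle, this gives the following.

\begin{corollary}\label{C:sharp}
Let $n\ge2$ and $p\ne2$. In either of the two cases,
\[
\sup_\Omega r(\K;\B_p)=a_p\qquad\text{and}\qquad\sup_\Omega r(\tfrac12I\pm\K;\B_p)=\frac{p^2}{4(p-1)}>1,
\]
where $\Omega$ ranges over all admissible domains, or only over quasiballs. In particular, for some quasiball and some $f\in\B_p$ the Neumann series $\sum_j(\frac12I+\K)^jf$ diverges.
\end{corollary}

\subsection{Patterns and self-similar domains}

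Let $B$ be the open unit ball and $\mathbb H=\{x_n<0\}$. Fix an open cube $\Omega_0$ with $\Omega_0\cap2B=\mathbb H\cap2B$.

A \emph{pattern} is a finite family of disjoint closed balls in $B$, each labelled \emph{positive}, \emph{negative} or \emph{active}. We write the active balls as $S_i(\overline B)$ with $S_i(x)=c_i+r_ix$, and we denote their union by $A$. For $\beta>1$, the pattern is \emph{$\beta$-separated} if the balls $S_i(\beta B)$ are disjoint and contained in $B$.

\begin{lemma}\label{L:realize}
For every pattern there is a quasiball $\Omega$ such that
\begin{enumerate}
\item[(i)] $\Omega\setminus B=\Omega_0\setminus B$;
\item[(ii)] the positive balls lie in $\Omega^+$ and the negative balls lie in $\Omega^-$;
\item[(iii)] $S_i^{-1}(\Omega)\cap B=\Omega\cap B$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint closed model balls in $B$, one for each ball of the pattern. We take them in $\mathbb H$ for the positive balls, outside $\overline{\mathbb H}$ for the negative ones, and centered on $\partial\mathbb H$ for the active ones. Write the latter as $t_i(\overline B)$, where $t_i$ is of the same form as $S_i$ and preserves $\mathbb H$.

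The model balls can be moved smoothly to their targets while remaining disjoint balls in $B$. Indeed, shrink them, move their centers along a path of configurations of distinct points (here $n\ge2$ is used), and expand them again. Extend the velocity field of this motion by cutoff functions and integrate it. This gives a diffeomorphism $\varphi$ of $\R^n$ which is the identity outside $B$ and maps each model ball onto its target by a dilation and a translation. In particular, $\varphi=S_it_i^{-1}$ on $t_i(\overline B)$.

Let $\Phi_0$ be the identity, and define
\[
\Phi_{j+1}=S_i\circ\Phi_j\circ t_i^{-1}\ \text{ on }t_i(\overline B),\qquad\Phi_{j+1}=\varphi\ \text{ elsewhere}.
\]
By induction, each $\Phi_j$ is a bi-Lipschitz homeomorphism, equal to the identity outside $B$, whose dilatation is at most that of $\varphi$. Since $\max_ir_i<1$, the $\Phi_j$ converge uniformly. A nonconstant uniform limit of quasiconformal maps with bounded dilatations is quasiconformal \cite{Vaisala}. The limit $\Phi$ satisfies the above recursion with $\Phi_j=\Phi_{j+1}=\Phi$. As a cube is a quasiball, $\Omega=\Phi(\Omega_0)$ has the required properties.
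\end{proof}

\subsection{Concentration of energy}

The next lemma forces a definite share of the energy into the active balls. Its essential feature is that the conductivity inside those balls is not prescribed.

\begin{lemma}\label{L:cell}
Let $\re\kappa>0$ and $\alpha=\re\kappa^{-1}$. There is $c=c(n,\kappa)>0$ such that, for all $m\in(0,1)$ and $\varepsilon>0$, there are $\beta\in(1,2)$ and a $\beta$-separated pattern with $|A|\le m|B|$ and with the following property. If $\sigma:\beta B\to\{\kappa,\kappa^{-1}\}$ is measurable, equal to $\kappa$ on the positive balls and to $\kappa^{-1}$ on the negative balls, then every solution $u\in H^1(\beta B)$ of $\dv(\sigma\nabla u)=0$ satisfies
\begin{equation}\label{E:cell}
\int_A|\nabla u|^2\ge c\,m^\alpha\int_B|\nabla u|^2-\varepsilon\int_{\beta B}|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Constants $C$, $C_1$ in this proof depend only on $n$ and $\kappa$. A \emph{pair} $(E,J)$ consists of a curl-free field $E$ and a divergence-free field $J$. For a fixed coordinate vector $\e_l$, the \emph{state} $(a,b)\in\C^2$ is the constant pair $(a\e_l,b\e_l)$.

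\emph{Step 1: splitting.} Let $V$ be a bounded open set, and suppose that
\[
(a,b)=w(a_1,b_1)+(1-w)(a_2,b_2),\qquad0<w<1,
\]
where $b_1=b_2$ or $a_1=a_2$. Then we can add to the state $(a,b)$ a smooth pair with compact support in $V$, so that the sum equals $(a_i,b_i)$ on open sets $V_i\subset V$, $i=1,2$. We can arrange that $V_1\cap V_2=\emptyset$, that $|V_2|\le(1-w)|V|$, and that $|V\setminus(V_1\cup V_2)|$ is as small as we like, while the added pair has a bound depending only on the states.

To see this, take a smooth $1$-periodic $f$ with $|f'|\le1$, such that $f'=1-w$ and $f'=-w$ on intervals of lengths close to $w$ and $1-w$. Take a cutoff $\vartheta\in C_c^\infty(V)$ equal to one on most of $V$, and let $\psi_k=h\vartheta f(x_k/h)$ with $h$ small. If $b_1=b_2$, add $(a_1-a_2)\nabla\psi_l$ to $E$. If $a_1=a_2$, add $(b_1-b_2)(\partial_k\psi_k\,\e_l-\partial_l\psi_k\,\e_k)$ to $J$, for some $k\ne l$. If necessary, shrink $V_2$ slightly.

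\emph{Step 2: the staircase.} One round consists of the two splittings
\[
(a,b)=w(b/\kappa,b)+(1-w)(a',b),\qquad(a',b)=w(a',a'/\kappa)+(1-w)(a',b'),
\]
which define $a'$ and $b'$. The two states of weight $w$ satisfy $J=\kappa E$ and $J=\kappa^{-1}E$, respectively. We keep them and continue with $(a',b')$. The map $(a,b)\mapsto(a',b')$ is linear and equals $I+wM+O(w^2)$, where
\[
M=\begin{pmatrix}1&-\kappa^{-1}\\-\kappa^{-1}&1\end{pmatrix}.
\]
Write $m=e^{-2s}$ and perform $j$ rounds with $w=s/j$. As $j\to\infty$, the composed map tends to $e^{sM}$. The matrix $M$ is normal with eigenvalues $1\pm\kappa^{-1}$, so $\|e^{sM}\|=e^{(1+\alpha)s}$. Fix $j$ so large that, starting from a unit vector, the final state $z$ has $|z|\le2e^{(1+\alpha)s}$. Its weight is $(1-w)^{2j}\le m$, and
\begin{equation}\label{E:final}
m|z|^2\le4m^{-\alpha}.
\end{equation}

\emph{Step 3: the pattern.} Divide $Q=(0,1)^n$ into the layers $Q_l=Q\cap\{\frac{l-1}n<x_1<\frac ln\}$, $l=1,\dots,n$. In $Q_l$ carry out the staircase in direction $\e_l$, using Step 1 repeatedly. Start from $(1,0)$ if $l=1$, and from $(0,1)$ if $l\ge2$. Extend the result by zero to the other layers, and then periodically. The extension $(E^l,J^l)$ is a pair on $\R^n$, because $\phi(x_1)\e_1$ is curl-free and $\phi(x_1)\e_l$ is divergence-free for $l\geq2$, for any bounded $\phi$. Its mean is $(\e_1/n,0)$ if $l=1$, and $(0,\e_l/n)$ if $l\ge2$.

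By Vitali's theorem, we can exhaust the open sets carrying the kept states and the final states by finitely many disjoint closed balls, up to arbitrarily small measure. Call a ball positive if it carries a kept state with $J=\kappa E$, negative if it carries one with $J=\kappa^{-1}E$, and active if it carries a final state. The active balls have total measure at most $m$.

Fix $\eta>0$ with $\eta^2<\varepsilon$. The pairs are bounded independently of the accuracy of these constructions. We may therefore assume that each of them has $L^2$-norm at most $\eta$ on the part of $Q$ outside all the balls. Choose $\beta\in(1,2)$ such that the concentric $\beta$-dilates of the active balls are disjoint and lie in $Q$.

For $h>0$, copy this configuration into all cubes $h(k+Q)\subset B$, $k\in\mathbb Z^n$. We obtain a $\beta$-separated pattern with active set $A_h$, and $|A_h|\le m|B|$. We show that it satisfies \eqref{E:cell} for small $h$.

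\emph{Step 4: compensated compactness.} Suppose that \eqref{E:cell} fails along a sequence $h\to0$, for conductivities $\sigma_h$ and solutions $u_h$ with $\int_{\beta B}|\nabla u_h|^2=1$. After passing to a subsequence, $\nabla u_h\rightharpoonup E$ and $\sigma_h\nabla u_h\rightharpoonup J$ in $L^2(\beta B)$, and
\[
\|\nabla u_h\|_{L^2(B)}\to\mu,\qquad\|\nabla u_h\|_{L^2(A_h)}\to\nu,\qquad\nu^2\le cm^\alpha\mu^2-\varepsilon .
\]
For $\psi\in C_c^\infty(B)$ consider
\[
\int\psi\,\nabla u_h\cdot\big(J^l(x/h)-\sigma_hE^l(x/h)\big)\,dx .
\]
By the div-curl lemma \cite{Murat}, this tends to $-\frac1n\int\psi J_1$ if $l=1$, and to $\frac1n\int\psi E_l$ if $l\ge2$. The bracket vanishes on all positive and negative balls. On the active balls and on the remaining set we use the Cauchy-Schwarz inequality and periodic averaging, together with \eqref{E:final} and the choice of $\eta$. This bounds the limit by $C(m^{-\alpha/2}\nu+\eta)\|\psi\|_2$. Hence
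\begin{equation}\label{E:components}
\|J_1\|_{L^2(B)}+\sum_{l\ge2}\|E_l\|_{L^2(B)}\le C(m^{-\alpha/2}\nu+\eta).
\end{equation}

The div-curl lemma also shows that $\sigma_h|\nabla u_h|^2\to\overline E\cdot J$ in distributions. By Meyers' estimate \cite{Meyers}, valid for complex coefficients as well, $\nabla u_h$ is bounded in $L^q(B)$ for some $q>2$. So the integrals over $B$ converge too. Since $\|E\|_{L^2(B)}+\|J\|_{L^2(B)}\le C\mu$, we obtain from \eqref{E:components} that
\[
\mu^2\le C\re\int_B\overline E\cdot J\le C\mu\,(m^{-\alpha/2}\nu+\eta).
\]
Thus $\mu^2\le C_1(m^{-\alpha}\nu^2+\eta^2)$. With $c=1/C_1$ this yields $cm^\alpha\mu^2\le\nu^2+\eta^2<\nu^2+\varepsilon$, a contradiction.
\end{proof}

\subsection{Construction of spectral values}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
By Lemma \ref{L:basic} (ii) we may assume that $p>2$. Let $\kappa=\kappa(\lambda)$ and $\alpha=\min\{\re\kappa,\re\kappa^{-1}\}<1-\frac2p$. Lemma \ref{L:cell} holds with this $\alpha$: if the minimum is $\re\kappa$, apply it to $\kappa^{-1}$ and exchange the labels positive and negative. Choose $m$ so small that $\tau:=cm^\alpha$ satisfies
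\begin{equation}\label{E:tau}
\tau/2>m^{1-2/p}.
\end{equation}
Let $\varepsilon=\min\{\tau^2/4,\tau/(2C_2)\}$, where $C_2=C_2(n,\kappa)$ is the constant in \eqref{E:start} below. Take the pattern from Lemma \ref{L:cell} and the quasiball $\Omega$ from Lemma \ref{L:realize}. Let $\sigma$ and $\sigma_0$ be the conductivities belonging to $\Omega$ and $\Omega_0$.

\emph{Step 1: a solution whose gradient is not in $L^p$.} Choose $u_0\in C_c^\infty(\R^n)$ with $u_0=x_1$ on $2B$. By the Lax-Milgram lemma there is $u\in\dot H^1(\R^n)$ with
\[
\dv(\sigma\nabla u)=\dv(\sigma_0\nabla u_0).
\]
In $2B$ the function $\sigma_0$ depends only on $x_n$, so the right-hand side vanishes there.

For $j\ge0$ let $A_j$ be the union of the balls $S_{i_1}\cdots S_{i_j}(B)$, with $A_0=B$, and put $A_{-1}=2B$. Then $|A_j|\le m^j|B|$ for $j\geq0$. We set $I_j=\int_{A_j}|\nabla u|^2$.

We have $\dv(\sigma_0\nabla(u-u_0))=\dv((\sigma_0-\sigma)\nabla u)$, and $\sigma=\sigma_0$ outside $B$. Therefore $\|\nabla(u-u_0)\|_2^2\le CI_0$, with $C$ depending only on $\kappa$. Since $\nabla u_0=\e_1$ on $2B$, it follows first that $|B|\le CI_0$, and then that
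\begin{equation}\label{E:start}
I_{-1}\le C_2I_0,\qquad I_0>0 .
\end{equation}
The constant $C_2$ does not depend on the pattern.

By Lemma \ref{L:realize} (ii) and (iii), inequality \eqref{E:cell} applies, after rescaling, to each ball of $A_j$. The $\beta$-dilates of these balls are disjoint and lie in $A_{j-1}$. Summation gives
\[
I_{j+1}\ge\tau I_j-\varepsilon I_{j-1},\qquad j\ge0 .
\]
If $\varepsilon I_{j-1}\le\frac\tau2I_j$, then $I_{j+1}\ge\frac\tau2I_j$, and hence $\varepsilon I_j\le\frac{\tau^2}4I_j\le\frac\tau2I_{j+1}$. The assumption holds for $j=0$ by \eqref{E:start}. So $I_j\ge(\tau/2)^jI_0$ for all $j$. On the other hand, H\"older's inequality gives
\[
I_j\le\|\nabla u\|_{L^p(B)}^2\,(m^j|B|)^{1-2/p}.
\]
In view of \eqref{E:tau}, we conclude that $\nabla u\notin L^p(B)$.

\emph{Step 2: conclusion.} Suppose that $\lambda\notin\spec(\K;\B_p)$. Then $T-\lambda$ is invertible on $G_p$, by Lemma \ref{L:basic} (ii), and also on $G_2$. The two inverses agree on $G_p\cap G_2$. Indeed, if $F\in G_p$ and $H=(T-\lambda)F\in G_2$, then
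\[
(\lambda+\tfrac12)F=\Pi(\one_\Omega F)-H\in L^2,
\]
because $\Omega$ is bounded and $p>2$. By interpolation, $(T-\lambda)^{-1}$ maps $G_2\cap G_q$ into itself for $2\le q\le p$.

In the homogeneous case we have $\Pi(\sigma\nabla u)=\Pi(\sigma_0\nabla u_0)\in G_2\cap G_p$. So \eqref{E:sigma} gives $\nabla u\in L^p$, contrary to Step 1.

In the inhomogeneous case let $v=\vartheta u$, where $\vartheta\in C_c^\infty(\R^n)$ equals one near $\overline\Omega\cup\supp u_0$. Since $u$ is harmonic near $\supp\nabla\vartheta$, we have $\dv(\sigma\nabla v)=\dv(\sigma_0\nabla u_0)+f$ with $f\in C_c^\infty(\R^n)$. This means that
\[
\Pi(\sigma Dv)=\Pi(\sigma_0\nabla u_0,\ \sigma v-f).
\]
By \eqref{E:sigma}, $v\in L^q$ implies $v\in W^{1,q}$ for $2\le q\le p$. Finitely many applications of the Sobolev embedding give $v\in W^{1,p}$, again contrary to Step 1.
\end{proof}

\begin{remark}\label{R:open}
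For $p\ne2$, the union of the spectra over all admissible domains contains $\Sigma_p$ and is contained in $\Ell_p$. These two sets have the same real extent, but they differ off the real axis. With $s=|1-\frac2p|$, they reach the heights $s/(2\sqrt{1-s^2})$ and $s/(1-s^2)$ on the imaginary axis. We have not closed this gap. Nor do we decide whether the values $\pm a_p$ are attained, or whether $\delta(N)$ is optimal for given $N$. Corollary \ref{C:sharp} does show that $\delta(N)$ cannot be replaced by a positive constant.
\end{remark}

\appendix
\section{Background proofs for Section \ref{S:ellipse}}\label{S:app}

We prove Proposition \ref{P:R}. All fields are real in this appendix, and $R$ is the homogeneous operator, an isometry of $L^2$. The integrand in \eqref{E:M} below is, up to a null Lagrangian, that of Burkholder and \v Sver\'ak. The passage from \eqref{E:M} to the $L^p$-bound follows \cite{BMS}. We derive \eqref{E:M} from a Lipschitz truncation. The proof of the Lipschitz bound uses sup-convolutions and the idea of an equation that holds only where the gradient is large, cf.\ \cite{IS}.

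\begin{lemma}\label{L:Lip}
Let $0<k<1$, let $Y'$ be a measurable field with compact support, and let $X'=RY'$. If $|Y'|\le k(1-|X'|)_+$ a.e., then $|X'|\le1$ a.e.
\end{lemma}

\begin{proof}
Since $Y'$ is bounded with compact support, $w=2\Delta^{-1}\dv Y'$ is continuous and tends to zero at infinity. We have $\nabla w=X'+Y'$, and $J=X'-Y'$ is divergence-free. For $|\xi|\ge1$ the hypothesis gives $|Y'|\le k|X'-\xi|$. Hence, almost everywhere and for all such $\xi$,
\begin{equation}\label{E:mono}
(\nabla w-\xi)\cdot(J-\xi)=|X'-\xi|^2-|Y'|^2\ge\frac{1-k}{1+k}\,|\nabla w-\xi|^2 .
\end{equation}

This yields a comparison principle. Let $\phi$ be Lipschitz on an open set $O$, with $|\nabla\phi|\ge1$ a.e. If $\phi$ is superharmonic and $\psi=(w-\phi)_+$ has compact support in $O$, then
\[
\frac{1-k}{1+k}\int|\nabla\psi|^2\le\int(J-\nabla\phi)\cdot\nabla\psi=-\int\nabla\phi\cdot\nabla\psi\le0,
\]
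so $\psi=0$. In the same way, if $\phi$ is subharmonic and $(\phi-w)_+$ has compact support in $O$, then $(\phi-w)_+=0$.

Fix $L>1$, and let
\[
w^L(z)=\max_{z'}\big(w(z')-L|z-z'|\big),\qquad O=\{w^L>w\}.
\]
The function $w^L$ is $L$-Lipschitz, and $w^L-w\to0$ at infinity. At each point of $O$ it is touched from below by a cone of slope $L$ with vertex at a different point. So $|\nabla w^L|=L$ a.e.\ in $O$.

We claim that $w^L$ is subharmonic in $O$. Otherwise some smooth $\phi$ touches it strictly from above at a point $z_0\in O$, with $\Delta\phi(z_0)<0$. Let $z_0+h$ be the vertex of a cone as above. Then $|\nabla\phi(z_0)|=L$. Near $z_0$ we have
\[
w(z+h)\le w^L(z)+L|h|\le\phi(z)+L|h|,
\]
and the two outer terms are equal exactly at $z_0$. For small $\eta>0$, the function $\phi(\cdot-h)+L|h|-\eta$ violates the comparison principle in a small ball around $z_0+h$. This proves the claim.

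If $O$ were nonempty, then $w^L-\frac12\max(w^L-w)$ would violate the second comparison statement. Thus $w=w^L$ for all $L>1$, and $|\nabla w|\le1$. Where $|X'|>1$ we have $Y'=0$ and so $X'=\nabla w$. This set is therefore null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:R}]
By duality and density we may assume that $p>2$ and $Y\in C_c^\infty$. Put $X=RY$, $x=|X|$ and $y=|Y|$. We first prove that
\begin{equation}\label{E:M}
\int\Psi(x,y)\ge0,\qquad\text{where}\quad\Psi(x,y)=\big(y^2-(x-1)^2\big)\one_{\{x+y>1\}}.
\end{equation}
For $0<k<1$ the map
\[
Y'\longmapsto\frac Y{|Y|}\min\big\{y,\,k(1-|RY'|)_+\big\},
\]
understood as zero where $Y=0$, is a strict contraction of $L^2$. Let $Y'$ be its fixed point, $X'=RY'$ and $s=|X'|$. Lemma \ref{L:Lip} gives $s\le1$, and hence
\begin{equation}\label{E:YY}
|Y-Y'|=\big(y-k(1-s)\big)_+\le(y+s-1)_++(1-k)\one_{\supp Y}.
\end{equation}

For $x,y\ge0$ and $0\le s\le1$ we have
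\begin{equation}\label{E:point}
\Psi(x,y)+(x-s)^2\ge(y+s-1)_+^2 .
\end{equation}
Indeed, if $x+y\le1$, then $\Psi=0$ and $y+s-1\le s-x$. If $x+y>1$ and $y+s\ge1$, the difference of the two sides is $2(1-s)(x+y-1)\geq0$. If $x+y>1$ and $y+s<1$, then $x-s>x+y-1>0$, so the left-hand side is at least $2y(x+y-1)\ge0$.

Now $\|x-s\|_2\le\|X-X'\|_2=\|Y-Y'\|_2$ and $\|(y+s-1)_+\|_2\le\|Y\|_2$. So \eqref{E:YY} and \eqref{E:point} give
\[
\int\Psi(x,y)\ge\|(y+s-1)_+\|_2^2-\|Y-Y'\|_2^2\ge-C(1-k),
\]
where $C$ depends only on $Y$. Letting $k\to1$ proves \eqref{E:M}.

Apply \eqref{E:M} to $Y/t$, multiply by $t^{p-1}$ and integrate over $t>0$. Since
\[
\int_0^{x+y}t^{p-3}\big(y^2-(x-t)^2\big)\,dt=\frac{2\,\big((p-1)y-x\big)(x+y)^{p-1}}{p(p-1)(p-2)},
\]
we obtain $\int\big(x-(p-1)y\big)(x+y)^{p-1}\le0$. Burkholder's elementary inequality \cite{Burkholder},
\[
x^p-(p-1)^py^p\le p\Big(1-\frac1p\Big)^{p-1}\big(x-(p-1)y\big)(x+y)^{p-1},\qquad x,y\ge0,\quad p\ge2,
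\]
now gives $\|X\|_p\le(p-1)\|Y\|_p$.
\end{proof}

\end{document}
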